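# MULTI-SOLITARY WAVES WITH LOGARITHMIC RELATIVE DISTANCES FOR THE MASS CRITICAL NLS EQUATION: EXISTENCE, RIGIDITY AND THE THRESHOLD 3/2

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Nguyễn constructed two-solitary waves with logarithmic distance for the focusing nonlinear Schrödinger equation, for every energy sub-critical power except $p=1+\frac4d$. We treat this remaining power, in all dimensions, for any number of waves and without symmetry. Every solution of non-positive energy which approaches a sum of in-phase ground states of equal size, at any rate, concentrates at distinct points. Its scale is equivalent to $\ell/(2\log t)$, where $\ell$ is the smallest distance between these points. Such a solution exists whenever the points can be connected by steps shorter than $\frac32\ell$. For generic configurations this condition is also necessary, steps of length exactly $\frac32\ell$ being allowed if and only if $d\ge10$.

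## 1. INTRODUCTION

This paper concerns the equation
$$i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad x\in\mathbb R^d,\quad d\ge1,\tag{NLS}$$
with $p>1$ and $(d-2)p<d+2$. Each $u_0\in H^1$ generates a unique forward maximal solution $u\in C([0,T),H^1)$. It depends continuously on $u_0$, and $\|\nabla u(t)\|_{L^2}\to\infty$ as $t\uparrow T$ if $T<\infty$ (see [1]). The flow preserves the mass and the energy
$$M(u)=\int|u|^2,\qquad E(u)=\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}.$$
Let $Q$ be the ground state, that is, the positive radial $H^1$ solution of $\Delta Q-Q+Q^p=0$. For $p\ne1+\frac4d$, Nguyễn [10] obtained a solution such that
$$\Big\|u(t)-e^{i\gamma(t)}\sum_{k=1}^2Q(\cdot-x_k(t))\Big\|_{H^1}\lesssim\frac1t,\qquad|x_1(t)-x_2(t)|\sim2\log t.\tag{1.1}$$
Our subject is the excluded exponent. Except in the Corollary below, $p=1+\frac4d$, so that $E(Q)=0$.

### 1.1. Main result

Set $Q_{\lambda,\xi}=\lambda^{-d/2}Q((\cdot-\xi)/\lambda)$ and $\|f\|_{H^1_\lambda}^2=\|f\|_{L^2}^2+\lambda^2\|\nabla f\|_{L^2}^2$. For $K\ge2$, a *$K$-cluster* is a forward maximal solution such that, for some continuous functions $\lambda,\gamma,x_k$, as $t\uparrow T$,
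$$\Big\|u(t)-e^{i\gamma(t)}\sum_{k=1}^KQ_{\lambda(t),x_k(t)}\Big\|_{H^1_{\lambda(t)}}\to0,\qquad\frac{|x_j(t)-x_k(t)|}{\lambda(t)}\to\infty\quad(j\neq k).\tag{1.2}$$

A *configuration* is a family $\Xi=(\xi_1,\dots,\xi_K)$ of distinct points. We call $\ell$ their smallest distance, and $n$ the number of *closest pairs*, that is, of pairs at distance $\ell$. The graph $\Gamma(\Xi)$ on $\{1,\dots,K\}$ joins $j$ and $k$ when
$$|\xi_j-\xi_k|<\tfrac32\ell\quad\text{if }d\le9,\qquad\qquad|\xi_j-\xi_k|\le\tfrac32\ell\quad\text{if }d\ge10.$$

**Main Theorem** (Mass critical multi-solitary waves). *Let $d\ge1$, $p=1+\frac4d$ and $K\ge2$.*

(i) Existence. *If $\Gamma(\Xi)$ is connected, there is a $K$-cluster on $[0,\infty)$ with zero energy and $x_k(t)\to\xi_k$. More generally, if a group $\mathcal G$ of isometries preserves $\{\xi_1,\dots,\xi_K\}$ and acts transitively on the components of $\Gamma(\Xi)$, there is such a cluster invariant under $\mathcal G$.*

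(ii) Rigidity. *Let $u$ be any $K$-cluster with $E(u)\le0$. Then $T=\infty$, $E(u)=0$, $\lambda\to0$, and $x_k=\xi_k+o(\lambda)$ for some configuration $\Xi$. The parameters can be chosen so that*
$$\frac\ell{\lambda(t)}=2\log t+\frac{13-d}2\log\log t+C(d,K,n,\ell)+o(1)\tag{1.3}$$
*and, for some $\gamma_k=\gamma+o(1)$ and $\lambda_k=(1+o(1))\lambda$,*
$$\Big\|u(t)-\sum_{k=1}^Ke^{i\gamma_k(t)}Q_{\lambda_k(t),x_k(t)}\Big\|_{H^1}\lesssim\frac1{t\log^2t}.\tag{1.4}$$

(iii) Optimality. *In the situation of* (ii), *each component $\mathcal C$ of $\Gamma(\Xi)$ contains exactly $n|\mathcal C|/K$ closest pairs. In particular, $\Gamma(\Xi)$ is connected if $n$ and $K$ are coprime.*

This completes the theorem of [10] to the whole range of exponents.

**Corollary.** *For every energy sub-critical $p>1$, there is a solution on $[0,\infty)$ such that*
$$\Big\|u(t)-\frac{e^{i\gamma(t)}}{\lambda(t)^{\frac2{p-1}}}\sum_{k=1}^2Q\Big(\frac{\cdot-x_k(t)}{\lambda(t)}\Big)\Big\|_{H^1}\lesssim\frac1t,\qquad\frac{|x_1(t)-x_2(t)|}{\lambda(t)}\sim2\log t.$$
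*One can take $\lambda\equiv1$ if and only if $p\ne1+\frac4d$. For $p=1+\frac4d$, there is no $K$-cluster with $\lambda\equiv1$, for any $K\ge2$ and any rates in (1.2).*

**Remark 1.** The closest earlier result is due to Martel and Raphaël [8]. They constructed a cluster with $\lambda\sim1/\log t$ for $d=2$ when $\Xi$ is a regular polygon, and indicated that their proof extends to other dimensions. Symmetry then forces all the phases and all the scales to coincide. Here they have to be synchronized by an exchange of mass between the waves, which is the origin of the number $\frac32$ (see Section 2.3).

Both [8] and [10, Remark 3] note that the virial identity obstructs (1.1) in the critical case. That argument presupposes the behavior of the variance, on which (ii) makes no assumption. In contrast, bounded three-solitons with logarithmic distances exist for the mass critical gKdV equation [6]. For strongly interacting two-bubbles of the fractional equation, see [12].

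**Remark 2.** The configurations with $n=1$ form an open set of full measure. For them, and for all configurations with $K\le3$, a zero energy cluster exists *if and only if* $\Gamma(\Xi)$ is connected. For example, take three aligned points with consecutive gaps $1$ and $r\ge1$. They are admissible exactly when $r<\frac32$ if $d\le9$, and exactly when $r\le\frac32$ if $d\ge10$.

We do not decide the exceptional disconnected configurations which satisfy (iii) without the symmetry in (i). Nor do we address uniqueness, or waves with asymptotically different phases.

**Remark 3.** The solutions in (ii) have bounded variance. Indeed, let $\phi=\min(L,(|x|-r_0)_+)$ with $r_0$ large. By (1.4), $\|\phi u(t)\|_{L^2}$ tends to $0$, and its derivative is $O(t^{-1}\log^{-2}t)$ uniformly in $L$. As in [8], the pseudo-conformal transform therefore gives blow up at the speed $|\log|t||/|t|$ as $t\uparrow0$, now for every configuration in (i).

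Section 2 builds an approximate solution, with a correction adapted from the iteration in [10, Section 5]. Section 3 contains the main new estimate, a monotonicity formula for the relative parameters, and derives uniform backward bounds by a topological argument in the manner of [2]. Section 4 proves (i) by the compactness method of [9]. Section 5 proves (ii), (iii) and the Corollary. Deriving rigidity from conservation laws and modulation follows the spirit of [3, 4], and the word "cluster" comes from [4].

### 1.2. Notation

We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, $F(u)=|u|^{p-1}u$, $\Lambda=\frac d2+y\cdot\nabla$, and
$$M_0=\|Q\|_{L^2}^2,\qquad c_0=\tfrac18\|yQ\|_{L^2}^2,\qquad I_Q=\int Q^pe^{y_1}\,dy.$$
For $\vartheta\in\mathbb R^K$, we set $\vartheta_{jk}=\vartheta_j-\vartheta_k$, and $\Pi\vartheta$ is the orthogonal projection on vectors of zero sum. The positive constants $c,C,\delta$ may change from line to line, and $A\approx B$ means $A\lesssim B\lesssim A$. We also regard $Q$ as a function of the radius.

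The following properties are classical:
$$Q(r)\sim-Q'(r)\sim c_Qr^{-\frac{d-1}2}e^{-r},\qquad|\nabla^jQ|\lesssim_jQ,\qquad Q(y)Q(y-w)\lesssim Q(w).\tag{1.5}$$
As $|w|\to\infty$, they give
$$\int Q^pQ(\cdot-w)\sim I_QQ(w),\qquad\int Q\,Q(\cdot-w)\sim\tfrac12I_Q|w|Q(w).\tag{1.6}$$
The first relation is dominated convergence. For the second, pair $(1-\Delta)\Lambda Q=-2Q+pQ^{p-1}\Lambda Q$ with $Q(\cdot-w)$. The left side is equivalent to $-I_Q|w|Q(w)$, and the last term is $O(Q(w))$.

Let $L_+=-\Delta+1-pQ^{p-1}$ and $L_-=-\Delta+1-Q^{p-1}$. By [11, 5], for $f=f_1+if_2\in H^1$,
$$\langle L_+f_1,f_1\rangle+\langle L_-f_2,f_2\rangle\ge c\|f\|_{H^1}^2-C\big(\langle f,Q\rangle^2+\langle f,|y|^2Q\rangle^2+|\langle f,yQ\rangle|^2+\langle f,iQ\rangle^2\big).\tag{1.7}$$

## 2. APPROXIMATE SOLUTION

### 2.1. System of modulation equations

Each wave has parameters $(\gamma_k,l_k,x_k,v_k,b_k)$, with $\lambda_k=e^{l_k}$:
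$$P_k=\exp\Big(i\gamma_k+iv_k\cdot(x-x_k)-ib_k\frac{|x-x_k|^2}{4\lambda_k^2}\Big)Q_{\lambda_k,x_k},\qquad Z=\sum_kP_k.$$
We separate common and relative parameters by setting
$$\begin{gathered}\lambda^2=e^{2l}=\frac1K\sum\lambda_k^2,\qquad\lambda_k^2=(1+\nu_k)\lambda^2,\qquad\omega_k=\frac1{1+\nu_k},\qquad\beta_k=\lambda v_k,\\ b=\frac1K\sum b_k,\qquad\tilde b_k=b_k-(1+\nu_k)b,\qquad\theta=\Pi(\gamma_1,\dots,\gamma_K).\end{gathered}\tag{2.1}$$
The vectors $\theta,\nu,\tilde b$ have zero sum. Moreover $\omega_k-1=-\omega_k\nu_k$ and $\sum\omega_kb_k^2=Kb^2+\sum\omega_k\tilde b_k^2$.

*Convention.* Norms, scalar products and derivatives are normalized by the powers of $\lambda$ which make them scale invariant. In practice, we differentiate first and then rescale to $\lambda=1$. We write $\|\cdot\|=\|\cdot\|_{H^1_\lambda}$. A dot denotes $d/ds$, where $dt=\lambda^2ds$.

The letters $\alpha,\alpha'$ stand for the scalar coordinates of $(\gamma_k,l_k,x_k,v_k,b_k)_k$. The Galilean and pseudo-conformal symmetries give $iVP_k+\Delta P_k+F(P_k)=0$ for the vector field
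$$V=\sum_\alpha V^\alpha\partial_\alpha=\sum_k\Big[(\lambda_k^{-2}+|v_k|^2)\partial_{\gamma_k}-\frac{b_k}{\lambda_k^2}\partial_{l_k}+2v_k\cdot\partial_{x_k}-\frac{b_k^2}{\lambda_k^2}\partial_{b_k}\Big].$$

Our profile is $\mathbf P=gZ$, where $g$ is either $1$ or the real function of Lemma 2. Set $S=\lambda^2E+\frac12M$ and
$$\begin{gathered}G=F(Z)-\sum F(P_k),\qquad\Psi=iV\mathbf P+\Delta\mathbf P+F(\mathbf P),\qquad\mathcal F_\alpha=\langle\Psi,\partial_\alpha\mathbf P\rangle,\\ \mathcal M=M(\mathbf P)-KM_0,\qquad U=\sum S(P_k)-S(\mathbf P).\end{gathered}$$
For a solution $u=\mathbf P+\epsilon$ with $C^1$ parameters, let
$$\mathrm{Mod}^\alpha=\frac{d\alpha}{dt}-V^\alpha,\qquad\pi_\alpha=\langle i\epsilon,\partial_\alpha\mathbf P\rangle,\qquad m_k=\pi_{\gamma_k}=\langle\epsilon,gP_k\rangle.$$

**Lemma 1** (Modulation identity). *Assume that $\|\epsilon\|\le1$, that $\|\partial_\alpha\partial_{\alpha'}\mathbf P\|\lesssim1$, and that $|\partial_\alpha\mathbf P|\lesssim_a|\mathbf P|^{1-a}\lesssim1$ for $0<a<1$. Then*
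$$\frac{d\pi_\alpha}{dt}+\sum_{\alpha'}\Big[(\partial_\alpha V^{\alpha'})\pi_{\alpha'}+\mathrm{Mod}^{\alpha'}\langle i\partial_{\alpha'}\mathbf P,\partial_\alpha\mathbf P\rangle\Big]=-\mathcal F_\alpha-\langle\epsilon,\partial_\alpha\Psi\rangle+O\big(\|\epsilon\|^2+|\mathrm{Mod}|\,\|\epsilon\|\big).\tag{2.2}$$

*Proof.* We have
$$i\partial_t\epsilon=E''(\mathbf P)\epsilon+\mathcal R-\Psi-i\sum\mathrm{Mod}^{\alpha'}\partial_{\alpha'}\mathbf P,\qquad|\mathcal R|\lesssim|\mathbf P|^{p-2}|\epsilon|^2+\mathbf 1_{p>2}|\epsilon|^p.$$
By assumption, $\langle\mathcal R,\partial_\alpha\mathbf P\rangle=O(\|\epsilon\|^2)$. It remains to differentiate $\pi_\alpha$ and to use
$$\partial_\alpha\Psi=iV\partial_\alpha\mathbf P+i\sum(\partial_\alpha V^{\alpha'})\partial_{\alpha'}\mathbf P-E''(\mathbf P)\partial_\alpha\mathbf P.\qquad\square$$

By direct computation, the only non-zero entries of $\Omega_{\alpha'\alpha}=\sum_k\langle i\partial_{\alpha'}P_k,\partial_\alpha P_k\rangle$ are
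$$\Omega_{b_kl_k}=-\Omega_{l_kb_k}=2c_0,\qquad\Omega_{x_kv_k}=-\Omega_{v_kx_k}=\tfrac12M_0\,\mathrm{Id}.\tag{2.3}$$

In both decompositions used below, $V^\alpha\pi_\alpha=0$ unless $\alpha$ is a phase. Since $S'(\mathbf P)=iV\mathbf P+\mathbf P-\Psi$, the conserved quantities expand as
$$M(u)-KM_0=\mathcal M+2\sum m_k+\|\epsilon\|_{L^2}^2,\tag{2.4}$$
$$S(u)-\tfrac12KM_0=\sum_k\Big[c_0\omega_kb_k^2+\tfrac12M_0|\beta_k|^2+(1-\omega_k-|\beta_k|^2)m_k\Big]-U-\langle\Psi,\epsilon\rangle+\mathcal Q,\tag{2.5}$$
where $\mathcal Q=S(\mathbf P+\epsilon)-S(\mathbf P)-\langle S'(\mathbf P),\epsilon\rangle$.

In both cases $\epsilon$ is also small and orthogonal to $igP_k$, $(x-x_k)gP_k$ and $|x-x_k|^2gP_k$. Localizing (1.7) around each wave, as in [7, Lemma 4.1], gives
$$\mathcal Q\ge c\|\epsilon\|^2-C|m|^2,\qquad|\mathcal Q|\lesssim\|\epsilon\|^2.\tag{2.6}$$

### 2.2. Nonlinear forcing

Fix a configuration $\Xi$, on which constants may depend. Put $y=x/\lambda$, $z_k=x_k/\lambda$, $Q_k=Q(y-z_k)$, $R=\sum Q_k$, and
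$$z=\frac\ell\lambda,\qquad q=Q(z),\qquad\kappa=zq^{3/4},\qquad q_{jk}=Q(z_j-z_k)+q^{7/4},\qquad\Theta(\vartheta)=\sum_{j<k}q_{jk}\vartheta_{jk}^2.$$
We abbreviate $\Theta=\Theta(\theta)$ and work in the domain
$$z\ge z_0,\quad|x_k-\xi_k|\le\eta\lambda,\quad|\theta|\le\eta,\quad|\nu|\lesssim q^{1/4},\quad|b_k|+|\beta_k|\lesssim q^{1/2}.\tag{2.7}$$
In Sections 2 and 3, $o(1)$ denotes a quantity which is arbitrarily small for $\eta$ small and $z_0$ large. By (1.5), $Q(rz)\approx z^{(r-1)(d-1)/2}q^r$ for fixed $r\ge1$. Hence
$$\kappa^2/q_{jk}\to0\text{ as }z\to\infty\ \text{ if }jk\text{ is an edge of }\Gamma(\Xi),\qquad q_{jk}\lesssim\kappa^2\ \text{ otherwise}.\tag{2.8}$$

We write $f=\mathcal O(W)$ when $f$ and each of its iterated derivatives along
$$\partial_y,\quad\partial_{\gamma_k},\quad\partial_{x_k},\quad z^{-1}\partial_{l_k},\quad z^{-1}\partial_{v_k},\quad z^{-2}\partial_{b_k}$$
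is $O(W)$. Powers of $z$ are absorbed into factors $q^\delta$ without comment.

**Lemma 2** (Corrected profile). *There is a smooth function $g\ge0$ of $(y,z,z_1,\dots,z_K)$, supported in $\{R\ge q^2\}$ and equivariant under isometries and relabeling, such that for every $a>0$*
$$g^a-1=\mathcal O(\rho),\qquad\rho=q^\delta\min(1,qR^{-2})+\mathbf 1_{\{R\le2q^2\}},$$
*and*
$$(\Delta-1)(gR)+(gR)^p=\mathcal O(q^{7/8}).$$

*Proof.* In this proof $\mathcal O$ refers to derivatives in $(y,z,z_k)$. This suffices because $|y|\lesssim z$ on $\{R\ge q^2\}$.

Choose $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, all of whose positive powers are smooth. Let
$$\psi=\chi(R/q)\big(1-\chi(R/q^{1/8})\big),\qquad w_0=0,\qquad w_{i+1}=(1-\Delta)^{-1}\Big[(R+\psi w_i)^p-\sum Q_k^p\Big].$$
Fix $0<\tau\le\min(\frac18,\frac{p-1}4)$ and set $W=\min(qR^{\tau-1},q^{2\tau}R^{1-\tau})$. Expanding around the largest $Q_k$ gives
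$$R^p-\sum Q_k^p=\mathcal O\big(R^{p-2}\min(q,R^2)\big)=\mathcal O(W).$$
We have $R(y')/R(y)\lesssim_ae^{(1+a)|y-y'|}$ for every $a>0$. The kernel of $(1-\Delta)^{-1}$ has finite exponential moments of all orders less than $1$, so this operator preserves $\mathcal O(W)$.

On the support of $\psi$ we have $q\le R\le2q^{1/8}$, hence $W/R\lesssim q^{\tau/8}\min(1,qR^{-2})$. By induction,
$$w_i=\mathcal O(W),\qquad w_{i+1}-w_i=\mathcal O(q^{i(p-1)/8}W).$$
Fix $i\ge8/(p-1)$ and set $g=\chi(R/q^2)(1+\psi w_i/R)$. The first claim follows. Up to $\mathcal O(q^2)$, the expression in the second claim equals
$$(1-\Delta)\big[(w_{i+1}-w_i)+(1-\psi)w_i\big],$$
and $W\lesssim q^{7/8}$ wherever $\psi\ne1$. $\square$

Until Section 5, $g$ is this function. A *base point* is a point where $\theta=\nu=0$ and all $b_k,v_k$ vanish. If $A$ is invariant under a common shift of the phases, $A^0$ denotes its value at the base point with the same $(l,x_1,\dots,x_K)$. Set
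$$\bar m_k=\tfrac12\mathcal F_{l_k}^0,\qquad D^2=\Theta+\kappa|\nu|^2+\kappa^2.$$
We shall often use that $z^Cq^{1/2}|\nu|+z^Cq=o(D)$.

**Lemma 3** (Interaction estimates). *In the domain (2.7), the profile satisfies the assumptions of Lemma 1, and $\langle i\partial_{\alpha'}\mathbf P,\partial_\alpha\mathbf P\rangle=\Omega_{\alpha'\alpha}+O(z^Cq)$. Moreover, for $\vartheta\in\mathbb R^K$:*

(a) *We have $\|\partial_\alpha\Psi\|_{L^2}\lesssim q^{1/2+\delta}$ and*
$$\|\Psi\|_{L^2}+\|\partial_{x_k}\Psi\|_{L^2}+\Big\|\sum_k\partial_{l_k}\Psi\Big\|_{L^2}\lesssim q^\delta D,\qquad\|\vartheta\cdot\partial_\gamma\Psi\|_{L^2}\lesssim q^\delta\big(\Theta(\vartheta)^{1/2}+|\vartheta|D\big).$$

(b) *We have $\mathcal F_\alpha=\mathcal O(q)$, $\mathcal M=\mathcal O(zq)$, and*
$$U^0=(nI_Q+o(1))q,\qquad\partial_{x_k}U^0=\mathcal F_{x_k}^0,\qquad\partial_lU^0=\sum_k\mathcal F_{l_k}^0+\mathcal M^0+2U^0.$$

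(c) *There are functions $\mathcal M^1=\mathcal O(z^2q)$ and $\mathcal F_\alpha^1=\mathcal O(zq)$ of $(l,x_1,\dots,x_K)$ such that*
$$\begin{aligned}U&=U^0+\nu\cdot\bar m-\tfrac12I_Q\Theta+o(D^2),\\ \mathcal M&=\mathcal M^0+\nu\cdot\mathcal M^1-\Theta'+o(zD^2),\qquad0\le\Theta'\le I_Qz\Theta,\\ \mathcal F_\alpha&=\mathcal F_\alpha^0+\nu\cdot\mathcal F_\alpha^1+O(D^2)\qquad(\alpha=l_k,x_k).\end{aligned}$$
*For $\theta=0$, the error in the first line is $O(z^Cq(|\nu|^2+q))$.*

(d) *We have*
$$-\sum_k\vartheta_k\mathcal F_{\gamma_k}=\sum_{j<k}(I_Q+o(1))q_{jk}\vartheta_{jk}\theta_{jk}+\tfrac14I_Qz^2q\sum_k\vartheta_k\sum_{j:\,|\xi_j-\xi_k|=\ell}b_j+o(|\vartheta|D^2).$$

*Proof.* **step 1** Pointwise bounds. On the support of $g$, whose volume is $O(z^d)$, we have $P_k=\mathcal O(Q_k)$ and $P_k=e^{i\gamma_1}(1+o(1))Q_k$. In particular $|Z|\approx R$. Write
$$\Psi=g^pG+\sum_k\big[(iVg+\Delta g)P_k+2\nabla g\cdot\nabla P_k+(g^p-g)F(P_k)\big].$$
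The $k$-th bracket is $\mathcal O(\rho Q_k)$ and involves no phase but $\gamma_k$.

Let $\partial_j=\partial_{\gamma_j}$ and $a=\min(1,p-1)$. Since $\partial_jG=(F'(Z)-F'(P_j))(iP_j)$, we get, for $j\ne k$,
$$\begin{gathered}\Psi=\mathcal O\big(R^{p-2}\min(q,R^2)+\rho R\big),\qquad\partial_j\Psi=\mathcal O\Big(\Big(\rho+\sum_{i\ne j}Q_i^a\Big)Q_j\Big),\\ \partial_j\partial_k\Psi=\mathcal O(R^{p-2}Q_jQ_k),\qquad\partial_\alpha(gP_k)=\mathcal O\big((1+|y-z_k|^2+z\rho)Q_k\big).\end{gathered}\tag{2.9}$$
For distinct $i,j,k$, (1.5) gives $Q_i^aQ_jQ_k\lesssim q^aq_{jk}^{1-a/2}\le q^{a/8}q_{jk}$. Integrating over the support of $g$,
$$\int\rho R^2\lesssim q^{1+\delta},\qquad\int(\rho+Q_i^a)Q_jQ_k\lesssim q^\delta q_{jk},\qquad\int Q_jQ_k\lesssim zq_{jk}.\tag{2.10}$$
The first two assertions of the lemma follow. For the pointwise bound on $\partial_\alpha\mathbf P$, one applies Lemma 2 to small powers of $g$.

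**step 2** Proof of (a). By (2.9), $\Psi=\mathcal O(q^{1/2+\delta})$. Let $\mathcal D$ be one of the operators $1$, $\partial_{x_k}$, $\sum_k\partial_{l_k}$. In the region where $Q_k$ is the largest wave, gauge covariance gives
$$\vartheta\cdot\partial_\gamma\mathcal D\Psi=i\vartheta_k\mathcal D\Psi+\sum_{j\neq k}\vartheta_{jk}\partial_j\mathcal D\Psi.$$
There $Q_j\lesssim\min(R,q_{jk}/R)$, so $\partial_j\Psi=\mathcal O(q^\delta q_{jk}^{1/2})$. Consequently
$$\|\vartheta\cdot\partial_\gamma\mathcal D\Psi\|_{L^2}\lesssim|\vartheta|\,\|\mathcal D\Psi\|_{L^2}+q^\delta\Theta(\vartheta)^{1/2}.$$
The derivatives $\mathcal D$ are tangent to the set of base points. Thus $\|\mathcal D\Psi\|_{L^2}\lesssim z^Cq^{7/8}$ on that set, by Lemma 2. For $\theta=0$, the mean value theorem gives
$$\|\mathcal D\Psi\|_{L^2}\lesssim z^Cq^{7/8}+q^{1/2+\delta}q^{1/4}\lesssim q^\delta\kappa.$$
Gronwall's lemma on the segment from $0$ to $\theta$ concludes.

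**step 3** Proof of (b). We expand
$$S(\mathbf P)=\sum_kS(gP_k)+\sum_{j<k}\langle gP_j,gP_k\rangle_{H^1}-\frac1{p+1}\int g^{p+1}\Big(|Z|^{p+1}-\sum|P_k|^{p+1}\Big).\tag{2.11}$$
Here $S(gP_k)-S(P_k)=\mathcal O(q^{1+\delta})$, and the last integrand is $\mathcal O(qR^{p-1})$. Together with (2.9) and (2.10), this gives, for $j\ne k$,
$$\begin{gathered}\mathcal F_\alpha=\mathcal O(q),\qquad\partial_j\mathcal F_{\gamma_k},\ \partial_j\partial_k\mathcal F_\alpha=\mathcal O(q_{jk}),\\ U,\ \mathcal M=\mathcal O(zq),\qquad\partial_j\partial_kU,\ \partial_j\partial_k\mathcal M=\mathcal O(zq_{jk}).\end{gathered}\tag{2.12}$$
At a base point, (1.6) and dominated convergence around each $z_k$ show that the last two terms of (2.11) equal $(nI_Q+o(1))q$ and $-(2nI_Q+o(1))q$. This gives $U^0$.

When $\nu=0$ and all $b_k,v_k$ vanish, with any $\theta$, we have $\Psi=-S'(\mathbf P)$ and $\lambda^2E(\mathbf P)=-U-\frac12\mathcal M$. Therefore
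$$\partial_\alpha U=\mathcal F_\alpha+(2U+\mathcal M)\,\partial_\alpha l\tag{2.13}$$
at such points. This proves (b).

**step 4** Proof of (d). At a base point, for $j\ne k$, (2.10) and dominated convergence around $z_k$ give
$$\partial_j\mathcal F_{\gamma_k}=\int_{\operatorname{supp}g}(R^{p-1}-Q_j^{p-1})Q_jQ_k+o(q_{jk})=I_QQ(z_j-z_k)+o(q_{jk}).\tag{2.14}$$
By (2.12), the last expression remains valid throughout (2.7). By gauge invariance,
$$\mathcal F_{\gamma_k}=\mathcal F_{\gamma_k}|_{\theta=0}+\sum_{j\neq k}H_{kj}\theta_{jk},$$
where $H_{kj}$ is the average of $\partial_j\mathcal F_{\gamma_k}$ on the segment from $0$ to $\theta$. By (2.13) and (2.12),
$$|H_{kj}-H_{jk}|\lesssim z^2(|\nu|+q^{1/2})q_{jk}.$$
The antisymmetric part therefore contributes $o(|\vartheta|D^2)$. Since $q^{7/4}=o(\kappa^2)$, the symmetric part gives the first sum in (d).

Complex conjugation shows that $\mathcal F_{\gamma_k}$ is odd, and that $U,\mathcal M,\mathcal F_{l_k},\mathcal F_{x_k}$ are even, under the change of sign of all $(\gamma_j,b_j,v_j)$. Hence
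$$\mathcal F_{\gamma_k}|_{\theta=0}=\sum_jb_j(\partial_{b_j}\mathcal F_{\gamma_k})^0+O(zq^{3/2}).$$
At a base point, $\partial_{b_j}P_j=-\frac i4|y-z_j|^2P_j$. For $j\ne k$, the computation of (2.14) thus gives the coefficient
$$-\tfrac14I_Q|z_j-z_k|^2Q(z_j-z_k)+o(z^2q).$$
For $j=k$, the coefficient is bounded by $q^{1+\delta}+q\int|y-z_k|^2R^{p-2}Q_k\lesssim q$. This proves (d).

**step 5** Proof of (c). Let $A$ be one of the even functions above. Up to a term independent of the phases, it is the integral of a gauge invariant density whose derivative $\partial_j$ is $\mathcal O(z^2RQ_j)$. Splitting space as in step 2,
$$\vartheta\cdot\partial_\gamma A=\mathcal O\Big(z^C\sum_{j<k} q_{jk}|\vartheta_{jk}|\Big).$$
At $\theta=0$ this derivative is odd in $(b_j,v_j)_j$, so it is $O(z^Cq\,\Theta(\vartheta)^{1/2})$. The Hessian of $A$ in the phases has zero row sums. Taylor's formula then reads
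$$A=A|_{\theta=0}-\tfrac12\sum_{j<k}A_{jk}\theta_{jk}^2+o(D^2),$$
where $A_{jk}$ is an average of $\partial_j\partial_kA$. Again by parity,
$$A|_{\theta=0}=A^0+\tfrac12\sum_k\nu_k(\partial_{l_k}A)^0+O\big(z^Cq(|\nu|^2+q)\big).$$
For $\mathcal F_\alpha$, we conclude by (2.12). For $U$, we use (2.12)–(2.14) and $\sum\nu_k=0$. For $\mathcal M$, (1.6) gives
$$0\le\partial_j\partial_k\mathcal M=2\langle gP_j,gP_k\rangle\le(2I_Q+o(1))zq_{jk},$$
because $Q(z_j-z_k)=o(q^{7/4})$ when $|\xi_j-\xi_k|>2\ell$. $\square$

### 2.3. Formal resolution

This paragraph only motivates the proof. At leading order, the equations are $\dot z=bz$, $c_0\dot b_k=m_k$ and
$$\dot m_k=I_Q\sum_jq_{jk}(\theta_k-\theta_j)+\tfrac14I_Qn_kz^2qb,$$
where $n_k$ denotes, from now on, the number of closest pairs containing $k$. Zero energy gives $b\approx q^{1/2}$, so the last term has size $\kappa^2=z^2q^{3/2}$ when $n_k\neq0$.

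The scales stay together only if all $m_k$ agree at leading order. When the $n_k$ differ, the first sum must compensate. With small phase differences, this is possible only through pairs such that $q_{jk}\gg\kappa^2$. By (2.8), these are the edges of $\Gamma(\Xi)$.

## 3. MODULATION AND BACKWARD UNIFORM ESTIMATES

### 3.1. Decomposition and bootstrap bounds

Suppose that $u(t)$ lies within $O(q^{1/2})$ of a profile. The implicit function theorem provides locally unique parameters, within $O(q^{1/2})$ of the original ones, such that $\epsilon=u-\mathbf P$ satisfies
$$\langle\epsilon,igP_k\rangle=0,\qquad\pi_{l_k}=\pi_{b_k}=0,\qquad\pi_{x_k}=\pi_{v_k}=0.\tag{3.1}$$
Indeed, by (2.3) the Jacobian is, up to $o(1)$, block triangular with invertible diagonal blocks. The parameters are $C^1$ in time because $u\in C^1_tH^{-1}$.

Let
$$h=Kc_0b^2+\tfrac12M_0|\beta|^2-U^0,\qquad\tilde m=\Pi(m-\bar m),\qquad X=\omega\cdot\tilde m.$$
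Our bootstrap bounds are
$$\begin{gathered}z\ge z_0,\quad b>0,\quad|x_k-\xi_k|\le\eta\lambda,\quad|\beta|\le\eta q^{1/2},\quad|h|\le\eta q,\\ |\theta|\le\eta,\quad|\nu|\le q^{1/4},\quad|\tilde b|\le q^{1/2},\quad|m|\le q^{3/4},\quad\|\epsilon\|\le q^{1/2},\\ \lambda^2|E(u)|+|M(u)-KM_0|\le\eta\kappa^2.\end{gathered}\tag{3.2}$$
They imply $b^2=(c_1+o(1))q$, with $c_1=nI_Q/(Kc_0)$. We use the clock $\sigma=2/(z\sqrt{c_1q})$, for which $\kappa^2\approx\sigma^{-3}/\log\sigma$. The deviation from the synchronized motion is measured by
$$N^2=\|\epsilon\|^2+\Theta+\kappa|\nu|^2+|\tilde b|^2+q^{-1/2}|\tilde m|^2,\qquad N_+=N+\kappa.$$
Under (3.2), $D\le N_+\lesssim q^{1/2}$.

### 3.2. Control of the modulation equations

The symbol $\mathsf e$ denotes any term of the form $O(\|\epsilon\|^2)+o(N_+^2)$.

**Lemma 4.** *Assume (3.2). Then $\dot\sigma=1+o(1)$, $bz=(2+o(1))/\sigma$, and*
$$\begin{gathered}\dot l=-b+O(q),\qquad\dot x_k=\lambda(2\beta_k+O(q)),\qquad|\dot b|\lesssim zq,\qquad\lambda|\dot v_k|\lesssim q,\\ \dot\theta=\Pi\omega+O(N_+),\qquad\dot\nu=-2\tilde b+O(q),\qquad c_0\dot{\tilde b}=\tilde m+O(q).\end{gathered}\tag{3.3}$$
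*For $\vartheta\in\mathbb R^K$,*
$$\vartheta\cdot\dot m=\sum_{j<k}(I_Q+o(1))q_{jk}\vartheta_{jk}\theta_{jk}+\tfrac14I_Qz^2qb\sum_kn_k\vartheta_k+o\big(\Theta(\vartheta)^{1/2}N_+\big)+|\vartheta|\mathsf e.\tag{3.4}$$
*Moreover,*
$$X=h+c_0|\tilde b|^2+\tfrac12I_Q\Theta+\mathcal Q+o(N_+^2),\qquad\mathcal Q\ge c\|\epsilon\|^2-o(\kappa^2),\tag{3.5}$$
$$-c_0\,\nu\cdot\dot{\tilde b}=X+o(N_+^2).\tag{3.6}$$
*Finally, there is a vector $f=O(\kappa^2)$ such that*
$$\frac d{ds}(h+f\cdot\theta)=b\,\Theta'+o(N_+^2/\sigma).\tag{3.7}$$

*Proof.* **step 1** Basic equations. Differentiating (3.1) and inverting the Jacobian gives $|\mathrm{Mod}|\lesssim\|\epsilon\|+\|\Psi\|_{L^2}\lesssim N_+$. We apply (2.2) with Lemma 3. The choices $\alpha=b_k,v_k$ give $\dot l_k=-\omega_kb_k+O(q)$ and the equation for $x_k$. The other choices give
$$\begin{aligned}2c_0(\dot b_k+\omega_kb_k^2)&=2\omega_km_k-\mathcal F_{l_k}-\langle\epsilon,\partial_{l_k}\Psi\rangle+\mathsf e,\\ \tfrac12M_0\lambda\dot v_k&=\mathcal F_{x_k}+\mathsf e,\\ \dot m_k&=-\mathcal F_{\gamma_k}-\langle\epsilon,\partial_{\gamma_k}\Psi\rangle+\mathsf e.\end{aligned}\tag{3.8}$$
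By (2.4),
$$2\sum m_k=-\mathcal M+\mathsf e=O(zq).\tag{3.9}$$
Now (3.3) follows from the definitions (2.1), and the claims on $\sigma$ follow from $\dot z=z(b+O(q))$. Lemma 3(a) and (d) give (3.4), since $z^2q|b_j-b|=o(N_+^2)$.

**step 2** Proof of (3.5) and (3.6). By (3.9), $\bar m=O(q)$ and $\sum(\omega_k-1)=O(|\nu|^2)$, we have
$$X=\sum(\omega_k-1)m_k+\nu\cdot\bar m+o(N_+^2).\tag{3.10}$$
Insert Lemma 3(c) in (2.5). Since $|m|^2+|\beta|^2|m|=o(\kappa^2)$, we obtain (3.5).

Next,
$$\nu\cdot\dot{\tilde b}=\sum\nu_k\dot b_k-\dot b|\nu|^2-b\,\nu\cdot\dot\nu=\sum\nu_k\dot b_k+o(N_+^2),$$
$$\sum\nu_k\omega_kb_k^2=\sum\nu_k\omega_k\tilde b_k^2+2b\,\nu\cdot\tilde b+b^2|\nu|^2=o(N_+^2).$$
The right side of the first equation in (3.8) is $2\omega_km_k-2\bar m_k+O(zq|\nu|+q^{1/2}N_+)$. Multiplying by $-\nu_k/2$, summing, and using (3.10) gives (3.6).

**step 3** Proof of (3.7). Sum the first equation of (3.8) over $k$. By Lemma 3(a), (3.9), (3.10) and (3.5),
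$$2Kc_0\dot b=-2Kc_0b^2+2h-\mathcal M-\sum\mathcal F_{l_k}-2\nu\cdot\bar m+O(N_+^2).$$
Lemma 3(b) and (c), applied here and in the second equation of (3.8), yield
$$\begin{aligned}2Kc_0\dot b&=M_0|\beta|^2-\partial_lU^0+\Theta'+\nu\cdot f_0+o(zN_+^2),\\ M_0\dot\beta_k&=-M_0b\beta_k+2\partial_{x_k}U^0+2\nu\cdot\mathcal F_{x_k}^1+O(N_+^2),\end{aligned}$$
where $f_0=-\mathcal M^1-\sum\mathcal F_{l_k}^1-2\bar m=\mathcal O(z^2q)$. Also,
$$\dot U^0=-b\,\partial_lU^0+2\sum\beta_k\cdot\partial_{x_k}U^0+O(zq^2).$$
The main terms cancel in $\dot h$, leaving
$$\dot h=b\Theta'+f\cdot\nu+o(N_+^2/\sigma),\qquad f=bf_0+2\sum\beta_k\cdot\mathcal F_{x_k}^1.$$
By (3.3), $|f|\lesssim\kappa^2$ and $|\dot f|\lesssim\kappa^2/\sigma$. Since $\dot\theta=-\nu+O(|\nu|^2+N_+)$, $|\theta|\le\eta$ and $\kappa\sigma=o(1)$, we get
$$\frac d{ds}(f\cdot\theta)=-f\cdot\nu+o(N_+^2/\sigma).\qquad\square$$

### 3.3. Energy functional

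For a small constant $\mu>0$, define
$$\begin{gathered}J=\theta\cdot\tilde m,\qquad\mathcal V=(\mu q^{-1/2}\tilde m-\nu)\cdot(c_0\tilde b+\kappa\theta),\qquad\mathcal W=\kappa^{-3/2}\mathcal V,\\ \mathcal H=-h-f\cdot\theta+\frac1\sigma\Big(\frac43J+\frac16\mathcal V\Big).\end{gathered}$$

**Proposition 5** (Monotonicity formula). *Assume (3.2) either on $[s_1,\infty)$, or on $[s_1,s_2]$ with $\mathcal H(s_2)\le0$. Then, on this interval,*
$$\dot{\mathcal V}\ge cN^2-o(\kappa^2),\tag{3.11}$$
$$\dot{\mathcal W}\ge c\kappa^{1/2}|\mathcal W|\qquad\text{wherever }|\mathcal W|\ge1.\tag{3.12}$$

*Proof.* **step 1** Variation of $J$. We have $|\dot{\bar m}|\lesssim q/\sigma=o(\kappa^2)$ and $|\tilde m|\le q^{1/4}N$. Take $\vartheta=\theta$ in (3.4). Its second term is $O(\eta\kappa^2)$. With (3.3) and (3.5), we find
$$\dot J=X+I_Q\Theta+o(N_+^2)\ge h+\tfrac32I_Q\Theta-o(N_+^2).\tag{3.13}$$

**step 2** Variation of $\mathcal V$. The logarithmic derivatives of $q$ and $\kappa$ are $O(1/\sigma)=o(\kappa^{1/2})$. By (3.4),
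$$|\dot{\tilde m}|\lesssim q^{1/2}\big(\Theta^{1/2}+\|\epsilon\|+o(N_+)\big).$$
Thus (3.3), (3.6) and (3.13) give
$$\begin{aligned}\tfrac d{ds}(-c_0\nu\cdot\tilde b)&=X+2c_0|\tilde b|^2+o(N_+^2),\\ \tfrac d{ds}(-\kappa\,\nu\cdot\theta)&=\kappa|\nu|^2+o(N_+^2),\\ \tfrac d{ds}(c_0q^{-1/2}\tilde m\cdot\tilde b)&=q^{-1/2}|\tilde m|^2+O(\|\epsilon\|^2+\Theta+|\tilde b|^2)+o(N_+^2),\\ \tfrac d{ds}(q^{-1/2}\kappa J)&=o(N_+^2).\end{aligned}$$
In the last line we used $\kappa=o(q^{1/2})$ and $|X|\lesssim|\nu||\tilde m|\le\kappa^{-1/2}q^{1/4}N^2$. For $\mu$ fixed and small, (3.5) yields
$$\dot{\mathcal V}\ge h+cN^2-o(\kappa^2).\tag{3.14}$$

**step 3** Lower bound on $h$. We have $|J|\le\eta q^{1/4}N$, $q^{1/4}/\sigma\approx\kappa$, and
$$|\mathcal V|\lesssim\kappa^{-1/2}NN_+.\tag{3.15}$$
Therefore $(|J|+|\mathcal V|)/\sigma=o(N_+^2)$ and $\mathcal H=-h+o(N_+^2)$.

Note that $\sigma b\Theta'\le(2I_Q+o(1))\Theta$. Combining (3.7), (3.13) and (3.14),
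$$\sigma\dot{\mathcal H}\ge-2I_Q\Theta+\tfrac43\big(h+\tfrac32I_Q\Theta\big)+\tfrac16(h+cN^2)-o(N_+^2)\ge-\tfrac32\mathcal H-o(\kappa^2).$$
Wherever $\mathcal H\ge0$, it follows that
$$\frac d{ds}(\sigma^{7/4}\mathcal H)\ge-o(\sigma^{3/4}\kappa^2).$$
The positive part of $\sigma^{7/4}\mathcal H$ vanishes at the right endpoint. On a half-line, this is because $|\mathcal H|\lesssim q\lesssim\sigma^{-2}$. Integrating, with $\kappa^2\approx\sigma^{-3}/\log\sigma$, gives $\mathcal H\le o(\kappa^2)$. Hence $h\ge-o(N_+^2)$, and (3.14) implies (3.11).

If $|\mathcal W|\ge1$, then (3.15) gives $N\gtrsim\kappa$ and $N^2\gtrsim\kappa^{1/2}|\mathcal V|$. So (3.12) follows from (3.11). $\square$

### 3.4. End of the bootstrap argument

Assume the hypothesis of (i), with $\mathcal G$ possibly trivial. Let $q_*$ be the minimum of $Q((\xi_j-\xi_k)/\lambda)$ over the edges of $\Gamma(\Xi)$. By (2.8), $\kappa^2/q_*\to0$ as $z\to\infty$.

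**Proposition 6** (Uniform backward estimates). *Fix $\eta$ small, then $z_0$ large. For every $z^{in}>z_0$, there is a $\mathcal G$-invariant solution satisfying (3.2) on a time interval along which $z$ increases from $z_0$ to $z^{in}$. Uniformly in $z^{in}$,*
$$|\theta|\lesssim(\kappa^2/q_*)^{1/4},\qquad|x_k-\xi_k|\lesssim\lambda^2.\tag{3.16}$$

*Proof.* **step 1** Final data. Let $\mathbb B$ be the closed unit ball of the space of $\mathcal G$-invariant vectors of zero sum in $\mathbb R^K$. On this space, our hypothesis gives $\Theta(\vartheta)\gtrsim q_*|\vartheta|^2$.

For $\zeta\in\mathbb B$, we prescribe at a time $s^{in}$
$$z=z^{in},\quad x_k=\xi_k,\quad\gamma_k=0,\quad v_k=0,\quad\nu=z\kappa^{1/2}\zeta,\quad c_0\tilde b=z^{-1}\kappa\,\zeta,$$
and choose $b>0$ such that $h=0$. Define $m$ by $\tilde m=0$ and $2\sum m_k=-\mathcal M$.

The Gram matrix of the functions $igP_k$ and $i\partial_\alpha\mathbf P$ is uniformly invertible. Their real span thus contains a unique $\epsilon$ satisfying (3.1) with these values of $m_k$, and $\|\epsilon\|\lesssim zq$. We solve (NLS) backwards from $\mathbf P+\epsilon$. By uniqueness, the solution and the vectors $\theta,\nu,\tilde b$ are $\mathcal G$-invariant.

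At $s^{in}$ we have $\mathcal W=-|\zeta|^2$ and $\mathcal H\le0$. By (2.4), (2.5) and Lemma 3(a), (c) with $\theta=0$, we also have at that time
$$|M(u)-KM_0|\lesssim z^2q^2,\qquad\lambda^2|E(u)|\lesssim q^{3/2}.$$
Since $\kappa$ decreases with $z$, this implies
$$\lambda^2|E(u)|+|M(u)-KM_0|\lesssim\kappa^2/z^2\qquad\text{for }z_0\le z\le z^{in}.$$

Let $[s^*,s^{in}]$ be the maximal interval on which (3.2) holds and $\mathcal W\ge-1$. It is bounded because $\dot\sigma\approx1$. The solution and its decomposition extend beyond $s^*$.

**step 2** Closing the estimates. By (3.12), $\mathcal W$ cannot reach $1$ backwards in time, so $|\mathcal W|\le1$. Integrating (3.11),
$$\int_s^{s'}N_+^2\lesssim\kappa(s)^{3/2}+\int_s^{s'}\kappa^2\qquad(s^*\le s\le s'\le s^{in}).\tag{3.17}$$

*Phases.* Let $I=[s,s+\kappa^{-1/2}]\cap[s,s^{in}]$. The functions $q,\kappa,q_*$ are comparable to constants on $I$. By (3.17) and (3.3),
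$$\int_I|\theta|^2\lesssim\frac{\kappa^{3/2}}{q_*},\qquad\int_I|\dot\theta|^2\lesssim\kappa^{1/2}.$$
The oscillation of $|\theta|^2$ on $I$ is therefore $O((\kappa^2/q_*)^{1/2})$. Its minimum is $O(\kappa^2/q_*)$, either by averaging or because $s^{in}\in I$. This proves the first bound in (3.16).

*Other relative parameters.* By (3.17), the interval $[s,s+q^{-1/5}]$ contains either $s^{in}$ or a time at which $N^2\lesssim\kappa^{3/2}q^{1/5}$. At that time,
$$q^{-1/4}|\nu|+q^{-1/2}|\tilde b|+q^{-3/4}|\tilde m|\lesssim q^\delta.$$
The same holds at $s$, because $|\dot\nu|\lesssim q^{1/2}$, $|\dot{\tilde b}|\lesssim q^{3/4}$ and $|\dot{\tilde m}|\lesssim q$. By (3.9), $|m|\lesssim q^{3/4+\delta}$.

*Common parameters.* By (3.7) and (3.17), $|h|\lesssim\kappa^2$. Integrating $|\dot v_k|\lesssim zq$ gives $|v_k|\lesssim q^{1/2}$, that is, $|\beta|\lesssim\lambda q^{1/2}$. Then $|\dot x_k|\lesssim\lambda|\dot\lambda|$, which proves the second bound in (3.16).

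*Remainder.* Now $|X|+|h|=o(q)$, so (3.5) gives $\|\epsilon\|^2=o(q)$.

Every bound in (3.2) other than $z\ge z_0$ has been strictly improved. Hence $z(s^*)=z_0$ or $\mathcal W(s^*)=-1$.

**step 3** Topological argument. If $\mathbb B=\{0\}$, then $\mathcal W\equiv0$ and we are done. Otherwise, suppose that $z(s^*)>z_0$ for all $\zeta\in\mathbb B$.

By (3.12), the level $\mathcal W=-1$ is crossed transversally. So $s^*$ depends continuously on $\zeta$, and $s^*=s^{in}$ when $|\zeta|=1$. Since $\mathcal V(s^*)\neq0$, the map
$$\zeta\longmapsto\frac{c_0\tilde b+\kappa\theta}{|c_0\tilde b+\kappa\theta|}(s^*)$$
is well defined and continuous from $\mathbb B$ to $\partial\mathbb B$. It is the identity on $\partial\mathbb B$, which contradicts Brouwer's theorem. $\square$

## 4. COMPACTNESS ARGUMENTS

We prove (i). Apply Proposition 6 along a sequence $z^{in}\to\infty$, and translate time so that $z=z_0$ at $t=0$. We have $d\sigma/dt\approx z^2\approx\log^2\sigma$. Hence the lengths of the time intervals tend to infinity, and $z(t)$ lies between two fixed continuous functions tending to infinity. By (3.2) and Lemma 2,
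$$\Big\|u(t)-\sum_ke^{i\gamma_k}Q_{\lambda_k,x_k}\Big\|_{H^1_\lambda}\lesssim q^{1/2}.\tag{4.1}$$

On bounded time intervals, the parameters $\gamma_k$ (modulo $2\pi$), $l_k$ and $x_k$ are uniformly bounded and Lipschitz. The solutions are bounded in $L^\infty_tH^1\cap W_t^{1,\infty}H^{-1}$. Along a subsequence, the parameters converge locally uniformly. The solutions converge weakly in $H^1$ at each time, and strongly in $C_tL^{p+1}_{loc}$.

The limit $u$ is a weak $H^1$ solution on $[0,\infty)$. By uniqueness in $L^\infty_tH^1$ [1, Section 4.2], it belongs to $C([0,\infty),H^1)$. The bounds (3.16) and (4.1) pass to the limit, so $u$ is a $\mathcal G$-invariant $K$-cluster with $x_k\to\xi_k$. Finally, (4.1) and $E(Q)=0$ give $|E(u)|\lesssim\lambda^{-2}q^{1/2}\to0$. $\square$

## 5. RIGIDITY AND OPTIMALITY

Let $u$ be a $K$-cluster with $E(u)\le0$. From now on, $o(1)$ refers to the limit $t\uparrow T$. By (1.2), $M(u)=KM_0$ and $\lambda^2E(u)\to0$.

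### 5.1. Proof of (ii)

**step 1** A first decomposition. We take $g=1$ and freeze $b_k=v_k=0$. For $t$ close to $T$, we modulate $\gamma_k,l_k,x_k$ so that $\epsilon=u-Z$ satisfies
$$\langle\epsilon,iP_k\rangle=\pi_{b_k}=0,\qquad\pi_{v_k}=0.$$
This changes $\lambda$ by a factor $1+o(1)$, and $x_k$ by $o(\lambda)$. Moreover $|\theta|+|\nu|+\|\epsilon\|\to0$. Put
$$\hat q=\max_{j\ne k}\|P_jP_k\|_{L^\infty}+|\nu|\mathcal M,\qquad\mathcal E=\|\epsilon\|^2+\hat q+\lambda^2|E(u)|.$$

We claim that
$$\hat q=o(\mathcal M).\tag{5.1}$$
Indeed, $\mathcal M\sim\sum_{j\neq k}\int|P_jP_k|$, and $|P_jP_k|$ reaches its maximum on the segment $[x_j,x_k]$. Center this function at its maximum point and divide it by the maximum. By (1.5), along a subsequence of any sequence of times, it converges pointwise either to $1$, or to a multiple of a translate of $Q(y)e^{y\cdot w}$ with $|w|=1$. Neither limit is integrable, so Fatou's lemma gives (5.1).

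Here $\Psi=G$, and $|Z|\approx\sum|P_k|$ on all of $\mathbb R^d$. For small $a>0$, we have $|\partial_\alpha P_k|\lesssim|P_k|^{1-a}$ and
$$|G|\lesssim|Z|^{p-2}\min(\hat q,|Z|^2),\qquad|\partial_\alpha G|\lesssim\hat q^{1/2}|Z|^{p-1-a}.$$
Using also (2.11) and $(1-\Delta)P_j=F(P_j)+(1-\omega_j)P_j$, we obtain
$$|\mathcal F_\alpha|+|U|+\|\Psi\|_{L^2}^2+\|\partial_\alpha\Psi\|_{L^2}^2+|\langle i\partial_{\alpha'}Z,\partial_\alpha Z\rangle-\Omega_{\alpha'\alpha}|^2\lesssim\hat q.$$

Set $B_k=\pi_{l_k}/(2c_0)$ and $\hat\beta_k=-2\lambda\pi_{x_k}/M_0$. In this subsection, $b$ and $\tilde b$ are formed from the $B_k$ as in (2.1). The orthogonality conditions give $|\mathrm{Mod}|\lesssim\mathcal E^{1/2}$, and Lemma 1 yields
$$\begin{gathered}\dot l=-b+O(\mathcal E),\qquad\dot\nu=-2\tilde b+O(\mathcal E),\qquad\dot\theta=-\nu+O(|\nu|^2+\mathcal E^{1/2}),\\ c_0\dot B_k=\omega_km_k+O(\mathcal E),\qquad\dot x_k=\lambda(2\hat\beta_k+O(\mathcal E)),\qquad|\dot m|+|\dot{\hat\beta}|\lesssim\mathcal E.\end{gathered}\tag{5.2}$$
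We have $s\to\infty$ as $t\uparrow T$. Otherwise $l$ would be bounded, so that $T<\infty$ with $u$ bounded in $H^1$.

By (2.4)–(2.6), the quantity $Y=\sum(\omega_k-1)m_k$ satisfies
$$2\sum m_k=-\mathcal M+O(\mathcal E),\qquad|Y|\lesssim\mathcal E,\qquad Y\ge c\mathcal E-C\hat q-C|m|^2.\tag{5.3}$$
The last inequality uses $E(u)\le0$.

**step 2** Convergence of the centers. By (5.2) and (5.3),
$$Kc_0\dot b=-\tfrac12\mathcal M+O(\mathcal E),\qquad c_0\tfrac d{ds}(\nu\cdot\tilde b)\le-Y+o(\mathcal E+\mathcal M),\qquad c_0\tfrac d{ds}(m\cdot B)=|m|^2+o(\mathcal E).\tag{5.4}$$
For any sufficiently large constant $A$, let
$$\mathcal B=Kb+A\,\nu\cdot\tilde b-A^2m\cdot B.$$
By (5.1), (5.3) and (5.4), $\dot{\mathcal B}\le-cA\mathcal E$ for $s\ge s_A$, with $c$ independent of $A$. Since $\mathcal B\to0$,
$$\mathcal I(s):=\int_s^\infty\mathcal E\lesssim\frac{\mathcal B(s)}A,\qquad|\hat\beta|\lesssim\mathcal I.$$

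Write $[\varphi](s)=\sup_{s'\ge s}|\varphi(s')|$. We have $\nu\cdot\tilde b=-\frac14\frac d{ds}|\nu|^2+O(\mathcal E)$ and $m\cdot B=O(\mathcal E)$. The equation for $l$ thus gives, for $s'\ge s$,
$$l(s')-l(s)=-\frac1K\int_s^{s'}\mathcal B+O_A\big([\nu](s)^2+\mathcal I(s)\big).\tag{5.5}$$
For large $s$, it follows that $\int_s^\infty\lambda\mathcal B\le2K\lambda(s)$, and then
$$\int_s^\infty|\dot x_k|\lesssim\lambda(s)\big(A^{-1}+\mathcal I(s)\big).$$
As $A$ is arbitrary, $x_k=\xi_k+o(\lambda)$ for some points $\xi_k$. The separation in (1.2) forces these points to be distinct and $\lambda$ to tend to $0$. We may now use $z$, $q$, $\sigma$ and $c_1$ for this configuration.

**step 3** Pointwise estimates. If $\dot\varphi_0=\varphi_1+r$, averaging over intervals and optimizing their length gives
$$[\varphi_1]\lesssim\big([\varphi_0][\dot\varphi_1]\big)^{1/2}+[r].\tag{5.6}$$
We apply this to the equations for $\theta$ and $B$ in (5.2). Since $\theta\to0$ and $|B|\lesssim\mathcal E^{1/2}$,
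$$[\nu]=o([\mathcal E]^{1/4}),\qquad[m]\lesssim[\mathcal E]^{3/4}.$$
Hence $[Y]+[m]^2=o([\mathcal E])$, and (5.3) gives $[\mathcal E]\lesssim[\hat q]$.

By (1.5), $\hat q\le e^{-z/2}$. By (5.5), $z(s')\ge(1-o(1))z(s)$ for $s'\ge s$. So $[\mathcal E]$, $[\nu]$ and $\mathcal I\lesssim\mathcal B\lesssim\mathcal E^{1/2}$ are exponentially small in $z$.

We can therefore replace $\lambda_k$ by $\lambda$ in the interactions, which gives $\hat q\lesssim q$ and $\mathcal M\sim nI_Qzq$. Moreover, (5.5) improves to $z(s')\ge z(s)-o(1)$. Thus
$$[\mathcal E]\lesssim[q]\lesssim q.\tag{5.7}$$
In particular $|E(u)|\lesssim z^2q\to0$, so $E(u)=0$.

Finally, apply (5.6) to $\dot\nu=-2\tilde b+O(q)$ and then to $c_0\dot{\tilde b}=m+O(zq)$. We obtain
$$\nu=o(q^{1/4}),\qquad\tilde b=o(q^{1/2}),\qquad m=o(q^{3/4}).\tag{5.8}$$

**step 4** The logarithmic law. By (5.4), $2\dot b\sim-c_1zq$, so $b$ decreases to $0$. Since $\dot z=z(b+O(q))$,
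$$c_1\dot q=(2+o(1))\,\dot b\,(b+O(q)).$$
Integrating on $[s,\infty)$ with (5.7) gives $c_1q=(1+o(1))b^2+O(qb)$. Hence $b^2\sim c_1q$ and $\dot\sigma\to1$.

It follows that $z\sim2\log s$ and $t\sim\ell^2s/z^2$. So $T=\infty$, and
$$c_1z^6Q(z)\sim4\ell^4t^{-2}.$$
With (1.5), this is (1.3). Estimate (1.4) follows from $\|\epsilon\|_{H^1}\lesssim zq^{1/2}\approx1/s$. We also record that $|\hat\beta|\lesssim\mathcal I\lesssim sq=o(q^{1/2})$. $\square$

### 5.2. Proof of (iii)

**step 1** Refined decomposition. By (5.7), we can pass to the decomposition (3.1), moving the parameters by $O(q^{1/2})$. We have $\|(g-1)Z\|=o(q^{1/2})$. Linearizing the conditions $\pi_{l_k}=0$ and $\pi_{x_k}=0$ with (2.3), the new parameters satisfy
$$b_k=B_k+o(q^{1/2}),\qquad\beta_k=\hat\beta_k+o(q^{1/2}).$$
Each $m_k$ changes by $O(zq)$. Indeed, the old wave $P_k$ and the new wave $P_k'$ have equal mass, so that
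$$\langle P_k-P_k',P_k\rangle=\tfrac12\|P_k-P_k'\|_{L^2}^2=O(q),$$
and the other terms are quadratic or bounded by (2.10).

Thus (5.8) persists, $\beta=o(q^{1/2})$ and $h=o(q)$. Then (2.5), (2.6) and Lemma 3 give $\|\epsilon\|=o(q^{1/2})$. Consequently, for every $\eta>0$, the bounds (3.2) hold for large $s$. Lemma 4 and Proposition 5 apply, with errors $o(1)$ which tend to $0$.

**step 2** Mass balance. Since $\int^\infty\kappa^{1/2}ds=\infty$, (3.12) shows that $\mathcal W\ge-1$ for large $s$. By (3.15), $\mathcal V\to0$. Integrating (3.11),
$$\int_s^\infty N^2\lesssim\kappa^{3/2}+o(s\kappa^2)=o(s\kappa^2),\qquad\text{where }s\kappa^2\approx zq.\tag{5.9}$$

Let $\mathcal C$ be a component of $\Gamma(\Xi)$, containing $n_{\mathcal C}$ closest pairs. Take $\vartheta=\mathbf 1_{\mathcal C}$ in (3.4). By (2.8), $\Theta(\vartheta)\lesssim\kappa^2$. Since $\theta\to0$,
$$\frac d{ds}\sum_{k\in\mathcal C}m_k=\tfrac12I_Qn_{\mathcal C}z^2qb+O(N^2)+o(\kappa^2).$$
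As $\frac d{ds}(zq)\sim-z^2qb$, integration with (5.9) gives
$$\sum_{k\in\mathcal C}m_k=-\tfrac12I_Q(n_{\mathcal C}+o(1))\,zq.$$

By (5.9) again, $N=o(\kappa)$ along a sequence $s\to\infty$. Along this sequence,
$$|\Pi m|\le q^{1/4}N+O(q)=o(zq).$$
Therefore $n_{\mathcal C}/|\mathcal C|$ is the same for all components, and it equals $n/K$. If $n$ and $K$ are coprime, then $K$ divides $|\mathcal C|$, so the graph is connected. $\square$

### 5.3. Proof of the Corollary

For $p\ne1+\frac4d$, the statement is (1.1), proved in [10]. For $p=1+\frac4d$, apply (i) to two opposite points with $\mathcal G=\{\pm\mathrm{Id}\}$. The solution is even, so uniqueness of the decomposition in Section 5.1 gives $\gamma_1=\gamma_2$ and $\lambda_1=\lambda_2$. The estimates follow from (1.3) and (1.4).

A $K$-cluster with $\lambda\equiv1$ would have energy $KE(Q)=0$. This contradicts the conclusion $\lambda\to0$ in (ii). $\square$
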